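# Exact sequential inference at no asymptotic cost for ROC, PPV and NPV curves and other differentiable functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Group sequential biomarker studies are designed from Gaussian limits for the sequential empirical ROC, PPV and NPV curves. These limits do not guarantee the error rate at any given sample size, and existing distribution-free bands remain wider even in large samples. We show that finite sample validity costs nothing to first order wherever the functional delta method applies to a bounded class of functions. For any scalar or curve-valued functional of several distributions, we construct a correction to the nominal level that makes sequential monitoring valid for every distribution and every sample size. The correction is computed at the first interim analysis. It tends to zero at every distribution where the class is Donsker and the functional is Hadamard differentiable. No rate, uniformity or smoothness in a neighborhood is required. For the ROC, PPV and NPV curves, we also give explicit exact bands that are asymptotically equal to the oracle Kiefer process bands. Finally, we obtain tests that remain exact under arbitrary response adaptive sampling and come arbitrarily close to the smallest asymptotic expected cost of any design.

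## 1. Introduction

Interim analyses allow a diagnostic biomarker study to stop once the marker has proved clearly adequate or clearly inadequate [Tang, Emerson and Zhou (2008)]. The usual stopping boundaries are calculated for Brownian motion [Jennison and Turnbull (2000)]. Koopmeiners and Feng (2011), extending Hsieh and Turnbull (1996), justified them for three standard measures of accuracy by proving convergence to sums of Kiefer processes. They left ordinal markers, other sampling schemes and response adaptive designs for future work. An investigator who uses such a boundary wants the stated error rate to hold for the study at hand, whatever the marker distributions, without paying for it in specimens. We show that both aims can be met.

Let $F_D$ and $F_{\bar D}$ be the marker distribution functions of cases and controls, let $S_D$ and $S_{\bar D}$ be the survival functions, and let $\rho$ be the prevalence. The receiver operating characteristic (ROC) curve is $R(t)=S_D(S_{\bar D}^{-1}(t))$. The positive and negative predictive values at false positive fraction $t$ are

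$$\mathrm{PPV}(t)=\frac{\rho R(t)}{\rho R(t)+(1-\rho)t},\qquad \mathrm{NPV}(t)=\frac{(1-\rho)(1-t)}{\rho(1-R(t))+(1-\rho)(1-t)}.\tag{1.1}$$

If $t_u$ is the false positive fraction of the threshold that classifies a proportion $u$ of the population as negative, the curves indexed by percentile are

$$\mathrm{PPV}(u)=1-\frac{(1-\rho)t_u}{1-u},\qquad \mathrm{NPV}(u)=\frac{(1-\rho)(1-t_u)}{u}.\tag{1.2}$$

We call a procedure *exact* if its error probability is at most the stated level for every distribution and every sample size. Bootstrap bands for $R$ [Horváth, Horváth and Zhou (2008)] are justified only asymptotically. Exact bands can be assembled from one-sample guarantees [Campbell (1994), Howard and Ramdas (2022)], but they exceed the Gaussian width by a factor that does not tend to one.

Procedures that are both exact and efficient are known in restricted settings. Romano and Wolf (2000) constructed one for a bounded mean. Gaffke's interval is another [Vlassis and Thomas (2026), Ming et al. (2026)], and Laha and Austern (2026) treat statistics with bounded first and second differences. The empirical ROC curve at a point does not have small differences, since one control can move it by a constant. The method of Romano and Wolf extends to other parameters when the law of the estimator is stable over Kolmogorov neighborhoods. This also fails for $R(t)$: a Kolmogorov ball of radius $n^{-1/2}$ about a smooth pair contains pairs whose ROC curve has a corner at $t$ on that same scale.

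Our main result, Theorem 3.2, gives exact and efficient sequential inference under the textbook hypotheses of the functional delta method, assumed at the true distribution only. To our knowledge, it is new even for a fixed sample size.

The proof maximizes over a confidence set for the unknown distribution, in the spirit of Berger and Boos (1994) and Romano and Wolf (2000). The main step is to find a confidence set that is valid for all distributions and becomes compact after magnification by $\sqrt n$. We build it from local Rademacher averages [Bartlett, Bousquet and Mendelson (2005), Koltchinskii (2006)]. Related ideas appear in the multiscale confidence sets of Dümbgen (1998) and in the use of stronger norms by Dudley (1994).

## 2. Notation and definitions

We consider $J$ populations, with $J=2$ for a case-control study and $J=1$ for a cohort. Population $j$ supplies i.i.d. observations $X_{j,1},X_{j,2},\ldots$ with law $P_j$ on a Polish space, independently of the other populations. The tuple $P=(P_1,\ldots,P_J)$ is unrestricted. The planned sample sizes are $n_1,\ldots,n_J$, with total $n$.

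Fix $r_0\in(0,1]$. For $r\in[r_0,1]^J$, let $\hat P_r$ be the tuple of empirical measures of the first $\lceil r_jn_j\rceil$ observations. The first interim analysis uses $m_j=\lceil r_0n_j\rceil$ observations from population $j$.

Let $\mathcal F$ be a countable class of Borel functions with values in $[0,1]$, containing $0$. We identify $P_j$ with the map $f\mapsto P_jf$ in $\ell^\infty(\mathcal F)$. The parameter $\theta(P)$ is any function of these maps with values in a Banach space. Its sequential error process is

$$\mathbb T_n(r)=\sqrt n\,\{\theta(\hat P_r)-\theta(P)\},\qquad r\in[r_0,1]^J.$$

For a given $P^0$, let $\mathbb U_j$ consist of the bounded functions on $\mathcal F$ that vanish at $0$ and are uniformly continuous for the semimetric $\mathrm{sd}_{P_j^0}(f-f')$. Put $\mathbb U=\prod_j\mathbb U_j$. Our asymptotic statements use the following assumptions. Our exactness statements use none of them.

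- **(A1)** $\mathcal F$ is $P_j^0$-Donsker for each $j$.
- **(A2)** There is a continuous linear map $\dot\theta$ on $\mathbb U$ such that $\{\theta(P^i)-\theta(P^0)\}/t_i\to\dot\theta(h)$ whenever $t_i\downarrow0$ and $(P^i-P^0)/t_i\to h\in\mathbb U$ in $\ell^\infty(\mathcal F)^J$.
- **(A3)** $n\to\infty$ and $n_j/n\to\lambda_j>0$.

We call $P^0$ *regular* if (A1) and (A2) hold. Let $K_1,\ldots,K_J$ be independent Kiefer processes with

$$\mathrm{Cov}\{K_j(s,f),K_j(s',f')\}=(s\wedge s')\,\mathrm{Cov}_{P_j^0}(f,f').$$

Writing $\dot\theta_j$ for the restriction of $\dot\theta$ to $\mathbb U_j$, set

$$\mathbb T(r)=\sum_j\frac{\dot\theta_j(K_j(r_j,\cdot))}{r_j\sqrt{\lambda_j}}.$$

For real $\theta$, let $\sigma_j^2$ be the variance of $\dot\theta_j(K_j(1,\cdot))$.

A sequence $P^n$ is *tame at* $P^0$ if it has two properties.

- **(T1)** Every subsequence of $\sqrt n(P^n-P^0)$ has a further subsequence that converges to an element of $\mathbb U$.
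- **(T2)** Under $P^n$, the process $n_j^{-1/2}\sum_{i\le sn_j}\{f(X_{j,i})-P_j^nf\}$ converges weakly to $K_j$ in $\ell^\infty([0,1]\times\mathcal F)$ for each $j$.

Under (A1), the constant sequence is tame [van der Vaart and Wellner (1996), Theorem 2.12.1]. We cite that book as VW. A tame sequence need not be contiguous to $P^0$ and need not have densities.

Real-valued statistics are assumed jointly Borel in the data and $P$, so their suprema over $P$ are universally measurable. We write $\|\cdot\|_{\mathcal H}$ for the supremum of the absolute value over a class $\mathcal H$.

Section 3 contains the general results. Section 4 gives explicit bands, Section 5 treats adaptive designs, and Section 6 discusses limitations. The longer proofs are in the Appendix.

## 3. Exact results

### 3.1. A correction to the nominal level

We first measure how far a candidate $P$ is from the data of the first interim analysis. Fix a population and drop its index. Write $\hat P$ for the empirical measure of its first $m$ observations. For a countable class $\mathcal H$ and independent random signs $\varepsilon_i$, define

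$$\hat{\mathcal R}(\mathcal H)=m^{-1/2}E_\varepsilon\Big\|\sum_{i\le m}\varepsilon_ih(X_i)\Big\|_{\mathcal H},\qquad \mathcal R_P(\mathcal H)=E_P\hat{\mathcal R}(\mathcal H),$$

$$\Lambda_P(\mathcal H)=\big(\sqrt m\|\hat P-P\|_{\mathcal H}+\mathcal R_P(\mathcal H)-8\hat{\mathcal R}(\mathcal H)\big)_+.$$

The first term in $\Lambda_P$ is large when $P$ fits the data poorly. The second is large when $\mathcal H$ is more complex under $P$ than it appears in the sample. Put

$$\mathcal G=\{(f-f'-q)/2:\ f,f'\in\mathcal F,\ q\in\mathbb Q\cap[-1,1]\},$$

and let $\mathcal G^2=\{g^2:g\in\mathcal G\}$ and $\mathcal G_P(\eta)=\{g\in\mathcal G:Pg^2\le\eta^2\}$. Define $Q_n(P)$ as the sum, over the $J$ populations, of

$$\Lambda_P(\mathcal G^2)+\sum_{l\ge0:\ 4^l\le m}2^{l/2}\Lambda_P\big(\mathcal G_P(2^{-l})\big).\tag{3.1}$$

Lemma A.1 shows that $E_PQ_n(P)\le40J$ for every $P$.

Now let $p_n(P)\in[0,1]$ be any nominal $p$-value for the hypothesis that $P$ is true. It may depend on the whole study and on any prespecified rule for sampling and stopping. Its size distortion is the deterministic function

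$$\gamma_n(P)=\sup_{0\le u\le1}\big[\Pr\nolimits_P\{p_n(P)\le u\}-u\big].$$

Our correction is

$$\hat\gamma_n=2\sup_P\,\min\Big\{\gamma_n(P),\ \frac{40J}{Q_n(P)}\Big\}.\tag{3.2}$$

It depends on the data only through the first interim analysis.

**Theorem 3.1.**

(i) *For all sample sizes, all $P$ and all $\alpha\in[0,1]$,*
$$\Pr\nolimits_P\{p_n(P)+\hat\gamma_n\le\alpha\}\le\alpha.$$

(ii) *Assume (A1) and (A3). If $\gamma_n(P^n)\to0$ for every sequence that is tame at $P^0$, then $\hat\gamma_n\to0$ in $P^0$-probability.*

*Proof of (i).* Put $\gamma=\gamma_n(P)$ and $\pi=40J/Q_n(P)$. Markov's inequality gives $\Pr_P(\pi\le u)\le u$, and by definition $\hat\gamma_n\ge2\min(\gamma,\pi)$.

If $\alpha<2\gamma$, the event in (i) forces $\pi\le\alpha/2$. If $\alpha\ge2\gamma$, it forces $\pi<\gamma$ or $p_n(P)\le\alpha-2\gamma$. Its probability is then at most $\gamma+(\alpha-2\gamma+\gamma)=\alpha$. ∎

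Part (ii) is proved in the Appendix. It reduces finite sample validity over all distributions to an ordinary limit theorem along tame sequences.

### 3.2. A finite sample delta method

Let $\Psi$ be a continuous real function of the error process, for the supremum norm. For a curve-valued parameter, a typical choice is

$$\Psi(z)=\sup_{r\in\mathcal M,\ t\in[a,b]}\frac{|z(r)(t)|}{w(r,t)},\tag{3.3}$$

where $w$ is positive and continuous and the compact set $\mathcal M$ contains the possible analysis times. It may be a finite set or a path. It may also be all of $[r_0,1]^J$, which covers every data-dependent sampling rule in that range.

We calibrate $\Psi$ by half-sampling the first-stage data. Let $\tilde P_r$ be the tuple of empirical measures of the first $\lceil r_jm_j\rceil$ observations. Give each observation an independent random sign. Let $\tilde P_r^\varepsilon$ use only those with sign $+$, or all of them in a population where there is none. Put

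$$\mathbb T_n^\varepsilon(r)=\sqrt{r_0n}\,\{\theta(\tilde P_r^\varepsilon)-\theta(\tilde P_r)\},$$

$$p_n(P)=\Pr\nolimits_\varepsilon\{\Psi(\mathbb T_n^\varepsilon)\ge\Psi(\mathbb T_n)\},\qquad \hat q_n(u)=\inf\big\{x:\Pr\nolimits_\varepsilon\{\Psi(\mathbb T_n^\varepsilon)>x\}\le u\big\}.$$

Thus $\hat q_n(u)=\infty$ for $u<0$. Let $\hat\gamma_n$ be the correction (3.2) for this $p$-value.

**Theorem 3.2.** *Let $0<\alpha<1$.*

(i) *For all sample sizes and all $P$,*
$$\Pr\nolimits_P\{\Psi(\mathbb T_n)\le\hat q_n(\alpha-\hat\gamma_n)\}\ge1-\alpha.$$

(ii) *Assume (A3). Let $P^0$ be regular, and suppose that the distribution function of $\Psi(\mathbb T)$ is continuous and is strictly increasing at its $(1-\alpha)$-quantile $q_\alpha$. Then, in $P^0$-probability,*
$$\hat\gamma_n\to0\qquad\text{and}\qquad \hat q_n(\alpha-\hat\gamma_n)\to q_\alpha.$$

The proof is in the Appendix. A single procedure, with no tuning sequence and no density estimate, is therefore exact everywhere and has the oracle critical value at every regular distribution. The condition on $\Psi(\mathbb T)$ holds for (3.3) whenever that supremum is not almost surely zero [Davydov, Lifshits and Smorodina (1998), Section 11].

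For real $\theta$ and $r\le r'$,

$$\mathrm{Cov}\{\mathbb T(r),\mathbb T(r')\}=\sum_j\frac{\sigma_j^2}{\lambda_jr_j'}=\mathrm{Var}\,\mathbb T(r').$$

This is the independent increments structure. With $\Psi(z)=\max_kz(r^k)/b_k$ for analysis times $r^k$ and constants $b_k>0$, Theorem 3.2 gives an exact version of a group sequential boundary of any shape. Since this $\Psi$ is increasing, the test is valid for the composite hypothesis $\theta(P)\le\theta_0$.

The proof is unchanged if $\Psi$ also depends continuously on first-stage estimates that are consistent along tame sequences. One such estimate of $\sigma_j$ is the $\Phi(1)$-quantile $\hat\sigma_j$ of the half-sampled error, scaled by $\sqrt{m_j}$, when only population $j$ is resampled.

For a single analysis, we obtain an exact $z$-score. Take $\theta$ real, $r_0=1$ and $\Psi(z)=z$. Write $\hat\theta$ for the plug-in estimate, and put

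$$p^0=\Pr\nolimits_\varepsilon\{\mathbb T_n^\varepsilon\ge\sqrt n(\hat\theta-\theta_0)\},\qquad Z=\Phi^{-1}\big((1-p^0-\hat\gamma_n)_+\big).$$

**Corollary 3.3.** *If $\theta(P)\le\theta_0$, then $\Pr_P(Z\ge z)\le1-\Phi(z)$ for all $z$ and all sample sizes. If (A3) holds, $P^0$ is regular, $\theta(P^0)=\theta_0$ and $\sum_j\sigma_j^2>0$, then*

$$Z=\frac{\hat\theta-\theta_0}{(\sum_j\sigma_j^2/n_j)^{1/2}}+o_P(1)$$

*under $P^0$ and under every contiguous sequence.*

*Proof.* Under the null hypothesis $p^0\ge p_n(P)$, so Theorem 3.1(i) gives the first claim. The second follows from $\hat\gamma_n\to0$ and (A.5) in the Appendix. ∎

### 3.3. The ROC, PPV and NPV curves and their summaries

Let $\mathcal F$ consist of $0$ and the indicators of half-lines with rational endpoints. Then (A1) always holds. Fix $0<a\le b<1$.

**Corollary 3.4.** *Suppose that $F_D$ and $F_{\bar D}$ have continuous densities. Assumption (A2) holds for the ROC curve and the curves (1.1) on $[a,b]$ if the control density is positive on $S_{\bar D}^{-1}([a,b])$. It holds for the curves (1.2) on $[a,b]$ if the population density is positive between its $a$- and $b$-quantiles. Theorem 3.2 then applies to these curves jointly, and to every Hadamard differentiable summary of them.*

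*Proof.* Elements of $\mathbb U_j$ are continuous functions of the threshold. The quantile and composition maps are Hadamard differentiable [VW, Lemmas 3.9.23 and 3.9.27], and the chain rule applies. ∎

The same argument covers three further settings.

- **Paired markers.** Take half-lines in each coordinate and let $\theta$ be the difference of the two curves.
- **Cohort sampling.** Take $J=1$ and the functions $D1\{X>x\}$, $(1-D)1\{X>x\}$ and $D$. The prevalence is then estimated.
- **Ordinal markers.** The area under the curve, and points of the interpolated curve other than its vertices, are smooth functions of the cell probabilities.

## 4. Finite sample properties

Evaluating (3.2) requires an optimization over distributions. For the curves themselves, the geometry of the problem gives a construction that needs only the ranks and simulated uniform variables.

Assume that $F_D$ and $F_{\bar D}$ are continuous. Random tie-breaking reduces the general case to this one, with $R$ interpolated linearly. Let $\Gamma_r$ be the finite set of empirical (false positive, true positive) pairs at time $r=(r_D,r_{\bar D})$, over all thresholds. Take $\mathcal M$ and $w$ as in (3.3), and fix $0<\delta<\alpha$, $\epsilon>0$ and $0<h<\min(a,1-b)$.

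*Step 1: preliminary brackets.* Put $d=\{\log(4/\delta)/(2\min_jm_j)\}^{1/2}$. Consider the points $(x,y)\in\Gamma_{(r_0,r_0)}$ with $|x-t|\le d$. Let $I(t)=[\underline R(t),\overline R(t)]$ be the smallest interval that contains $[y-d,y+d]\cap[0,1]$ for all of them. If there is no such point, take $I(t)=[0,1]$. The corresponding bracket for the slope is

$$\mathcal S(t)=\Big[\frac{\underline R(t+h)-\overline R(t-h)}{2h},\ \frac{\overline R(t+h)-\underline R(t-h)}{2h}\Big].$$

*Step 2: envelopes.* Take the following Moreau-type envelopes of the empirical curve, over $s\in\mathcal S(t)$ and $(x,y)\in\Gamma_r$:

$$R_r^-(t)=\min\{y-s(x-t)+\epsilon\sqrt n(x-t)^2\},$$

$$R_r^+(t)=\max\{y-s(x-t)-\epsilon\sqrt n(x-t)^2\}.$$

*Step 3: critical value.* Simulate independent uniform samples of sizes $n_{\bar D}$ and $n_D$. Let $A_r^*(t)$ be $\sqrt n$ times the difference between $t'$s empirical frequency and $t$. Here the empirical frequency is the proportion of the first $\lceil r_{\bar D}n_{\bar D}\rceil$ simulated controls that lie below $t$. Define $B_r^*(v)$ in the same way from the simulated cases. Let $\hat q$ be the $(1-\alpha+\delta)$-quantile, given the data, of

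$$\sup_{r\in\mathcal M,\ t\in[a,b]}\ \sup_{v\in I(t),\ s\in\mathcal S(t)}\frac{|B_r^*(v)-sA_r^*(t)|+\epsilon A_r^*(t)^2}{w(r,t)}.\tag{4.1}$$

The band is $L_r(t)=R_r^-(t)-\hat qw(r,t)/\sqrt n$ and $U_r(t)=R_r^+(t)+\hat qw(r,t)/\sqrt n$.

Up to normalization, the limit process of Koopmeiners and Feng (2011), Theorem 3.1, is

$$\mathbb T(r,t)=\frac{K_1(r_D,R(t))}{r_D\sqrt{\lambda_D}}-R'(t)\frac{K_2(r_{\bar D},t)}{r_{\bar D}\sqrt{\lambda_{\bar D}}},$$

where $K_1$ and $K_2$ are now standard Kiefer processes on $[0,1]$. Let $q_\alpha$ be the $(1-\alpha)$-quantile of $\sup|\mathbb T|/w$. The *oracle band* is $\widehat R_r(t)\pm q_\alpha w(r,t)/\sqrt n$, where $\widehat R_r$ is the sequential empirical ROC curve.

**Theorem 4.1.**

(i) *For all sample sizes and all continuous $F_D$ and $F_{\bar D}$,*
$$\Pr\{L_r(t)\le R(t)\le U_r(t)\text{ for all }r\in\mathcal M,\ t\in[a,b]\}\ge1-\alpha.$$

(ii) *Assume (A3). Suppose that $0<R<1$ on $[a,b]$ and that $R'$ is Hölder continuous of some positive order near $[a,b]$. Take $\delta=\alpha/n$, $h=n^{-1/4}$ and $\epsilon=1/\log n$. Then $L_r(t)$ and $U_r(t)$ differ from the limits of the oracle band by $o_P(n^{-1/2})$, uniformly in $r$ and $t$.*

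The proof is in the Appendix.

**Corollary 4.2.** *On the event in Theorem 4.1(i), substituting $L_r$ and $U_r$, truncated to $[0,1]$, into (1.1) gives simultaneous bands for $\mathrm{PPV}(t)$ and $\mathrm{NPV}(t)$. For every $t\in[a,b]$ and $u\in(0,1)$,*

$$\rho L_r(t)+(1-\rho)t\ge1-u\ \Rightarrow\ t_u\le t,\qquad \rho U_r(t)+(1-\rho)t\le1-u\ \Rightarrow\ t_u\ge t.$$

*Through (1.2), these give simultaneous bands for $\mathrm{PPV}(u)$ and $\mathrm{NPV}(u)$.*

*Proof.* Both functions in (1.1) increase with $R(t)$. The ROC curve is nondecreasing and meets the line $\rho y+(1-\rho)x=1-u$ at abscissa $t_u$. ∎

## 5. Application

We now design a study of $H_0:\theta(P)\le\theta_0$ whose adaptations need not be specified in advance. Before stage $k$, the investigator uses all earlier data in any way to choose the numbers of new subjects from each population and a weight $w_k>0$. Let $Z_k$ be the statistic of Corollary 3.3 for the new subjects, and put

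$$S_k=\sum_{i\le k}w_iZ_i,\qquad \tau_k=\sum_{i\le k}w_i^2.$$

This is the inverse normal combination of Lehmacher and Wassmer (1999); see also Brannath, Gutjahr and Bauer (2012). That method requires valid stagewise $p$-values, which Corollary 3.3 supplies for any endpoint.

**Corollary 5.1.** *For every $P$ in $H_0$ and every such design, there is a standard Brownian motion $W$, on an extension of the probability space, with $S_k\le W(\tau_k)$ for all $k$.*

*Proof.* Given the past, $Z_k$ is stochastically smaller than a standard normal variable. A randomized quantile transformation gives $\xi_k\ge Z_k$ that is standard normal given the past. Join the partial sums $\sum_{i\le k}w_i\xi_i$, placed at the times $\tau_k$, by independent Brownian bridges. ∎

If the weights are fixed in advance, every standard group sequential boundary is therefore exact, however the sample sizes and the case-control ratio are adapted.

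We next show that this guarantee is compatible with optimal use of specimens. Let a subject from population $j$ cost $c_j>0$, and put $\kappa=\sum_j\sigma_j\sqrt{c_j}$. A *local alternative of size* $\Delta$ is a sequence

$$dP_j^N=(1+N^{-1/2}u_j)\,dP_j^0,$$

with bounded centered $u_j$, such that $\sqrt N\{\theta(P^N)-\theta_0\}\to\Delta$. Write $\mathrm{kl}(x,y)$ for the Kullback–Leibler divergence between Bernoulli laws, and set

$$C_0=\frac{2\kappa^2\,\mathrm{kl}(\alpha,1-\beta)}{\Delta^2},\qquad C_1=\frac{2\kappa^2\,\mathrm{kl}(1-\beta,\alpha)}{\Delta^2}.$$

**Theorem 5.2.** *Fix $\Delta,\eta,\bar\sigma>0$ and $0<\alpha<1-\beta<1$. Let $P^0$ be regular, with $\theta(P^0)=\theta_0$ and $0<\sigma_j\le\bar\sigma$.*

(i) *There is a local alternative $P^N$ of size $\Delta$ with the following property. Every sequence of adaptive sequential designs with level $\alpha$ at $P^0$ and limiting power at least $1-\beta$ at $P^N$ satisfies*
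$$\liminf E_{P^0}(\mathrm{cost})/N\ge C_0,\qquad \liminf E_{P^N}(\mathrm{cost})/N\ge C_1.$$

(ii) *There is a sequence of designs, not depending on $P^0$, that is exact on all of $H_0$ and has limiting power at least $1-\beta$ against every local alternative of size $\Delta$. Its expected costs, divided by $N$, have limits at most $(1+\eta)C_0$ under $P^0$ and $(1+\eta)C_1$ under these alternatives.*

The design combines Neyman allocation with Wald's test. The lower bound is the classical information argument [Wald (1947), Chernoff (1959)], and Adusumilli (2022) established the optimality of Neyman allocation in the Gaussian limit. What Theorem 5.2 adds is that these bounds remain attainable when the level must hold for every distribution at every sample size.

## 6. Discussion

We have shown that the conclusions of the functional delta method can be made exact, sequentially and for whole curves, with no first-order loss.

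Some restriction is necessary. Boundedness of $\mathcal F$ cannot simply be dropped, because of the result of Bahadur and Savage (1956) for the mean. Nor can (A1) and (A2) be replaced by the existence of a bounded influence function. Consider the area under the ROC curve of the likelihood ratio, which agrees to first order with the ordinary area when the likelihood ratio is strictly increasing. Replace two continuous distributions by the empirical measures of very large samples from them. The new pair is mutually singular, so its area is $1$. Averaged over this replacement, the law of the data is arbitrarily close in total variation to the original law. Every exact upper confidence limit therefore equals $1$ with probability at least $1-\alpha$. Donoho (1988) studies this phenomenon in general.

The results also have practical limits. The constants in (3.1) are crude, we give no rate for $\hat\gamma_n$, and we have no efficient algorithm for (3.2) in general. Any upper bound for $\hat\gamma_n$ preserves exactness. The bands of Section 4 are explicit, but we have not studied them by simulation, and they may be conservative in small studies. Finally, nested case-control sampling from risk sets does not produce independent observations and is not covered.

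## Appendix: Supplementary results for Sections 3–5

### A.1. Supplementary results for Section 3.1

**Lemma A.1.** *Let $\mathcal H$ be a countable class of functions with values in $[-1,1]$. Suppose that $\sup_{\mathcal H}Ph^2\le\eta^2$, where $\eta\ge m^{-1/2}$. Then $E_P\Lambda_P(\mathcal H)\le9\eta$. Consequently, $E_PQ_n(P)\le40J$.*

*Proof.* By approximation, we may take $\mathcal H$ finite. Write $Y=\sqrt m\|\hat P-P\|_{\mathcal H}$, $\hat{\mathcal R}=\hat{\mathcal R}(\mathcal H)$ and $\mathcal R=E\hat{\mathcal R}$. We may assume $\mathcal R>0$, since otherwise all three vanish.

Symmetrization gives $EY\le2\mathcal R$. The contraction principle [Ledoux and Talagrand (1991), Theorem 4.12] gives $\hat{\mathcal R}(\mathcal H^2)\le4\hat{\mathcal R}$. Let $h^*$ attain the maximum in $Y$. Replacing $X_i$ by an independent copy $X_i'$ lowers $Y$ by at most $m^{-1/2}|h^*(X_i)-h^*(X_i')|$. The Efron–Stein inequality therefore yields

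$$\mathrm{Var}\,Y\le2E(\hat Ph^{*2}+Ph^{*2})\le4\eta^2+2E\|\hat P-P\|_{\mathcal H^2}\le4\eta^2+16\mathcal R/\sqrt m.$$

For $x>0$, we have $(y-x)_+\le\min\{|y|,y^2/(4x)\}$. Apply this with $y=Y-EY$ and $x=\mathcal R$. If $\mathcal R\le\eta^2\sqrt m$, the first bound gives $E(Y-3\mathcal R)_+\le\sqrt{20}\,\eta$. Otherwise, the second gives $E(Y-3\mathcal R)_+\le5/\sqrt m$. In both cases,

$$E(Y-3\mathcal R)_+\le5\eta.$$

Deleting one observation lowers $\sqrt m\hat{\mathcal R}$ by an amount in $[0,1]$, and these amounts sum to at most $\sqrt m\hat{\mathcal R}$. This self-bounding property gives $\mathrm{Var}\,\hat{\mathcal R}\le\mathcal R/\sqrt m$ [Boucheron, Lugosi and Massart (2013), Section 3.3]. Hence

$$E(\mathcal R-2\hat{\mathcal R})_+\le\mathrm{Var}(\hat{\mathcal R})/\mathcal R\le\eta.$$

Since $Y+\mathcal R-8\hat{\mathcal R}=(Y-3\mathcal R)+4(\mathcal R-2\hat{\mathcal R})$, the first claim follows. The expectation of (3.1) is then at most $9+9\sum_{l\ge0}2^{-l/2}<40$. ∎

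We continue to suppress the population index. Write $\mathcal G_0=\mathcal G_{P^0}$, and define

$$\Omega_n(P)=\sqrt m\|P-P^0\|_{\mathcal G\cup\mathcal G^2},$$

$$\Omega_n(P,l)=\sqrt m\|P-P^0\|_{\mathcal G_0(2^{-l-1})}+\mathcal R_P(\mathcal G_0(2^{-l-1})).$$

The last quantity is nonincreasing in $l$.

**Lemma A.2.** *Assume (A1) and (A3). Suppose that, in every population, $\Omega_n(P^n)$ is bounded and $\lim_l\limsup_n\Omega_n(P^n,l)=0$. Then $P^n$ is tame at $P^0$.*

*Proof.* By (A1), $\mathcal F$ is totally bounded for $\mathrm{sd}_{P^0}$. If $\mathrm{sd}_{P^0}(f-f')<2^{-l}$, then $(f-f'-q)/2\in\mathcal G_0(2^{-l-1})$ for a rational $q$ close to $P^0(f-f')$. Differences of probability measures annihilate constants. Thus $\sqrt n(P^n-P^0)$ is bounded and asymptotically equicontinuous on $\mathcal F$, and the Arzelà–Ascoli argument gives (T1).

The bound on $\Omega_n(P^n)$ implies that means and covariances of members of $\mathcal F$ converge to their values under $P^0$. The invariance principle for bounded triangular arrays then gives (T2) on each finite subset of $\mathcal F$.

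For any subclass $\mathcal H$ of $\mathcal G$, split the $n_j$ observations into blocks of length $m$. Symmetrization and Lévy's inequality in each block give

$$E\max_{k\le n_j}\Big\|\sum_{i\le k}\{g(X_i)-P^ng\}\Big\|_{\mathcal H}\le4\lceil n_j/m\rceil\sqrt m\,\mathcal R_{P^n}(\mathcal H).$$

Taking $\mathcal H=\mathcal G_0(2^{-l-1})$ shows that the sequential process is asymptotically equicontinuous in $f$, uniformly in time. Together with total boundedness, this proves (T2). ∎

*Proof of Theorem 3.1(ii).* Fix $\epsilon>0$ and put $M_0=40J/\epsilon$. By (3.2), we have $\hat\gamma_n\le2\epsilon$ unless some $P$ satisfies both $Q_n(P)\le M_0$ and $\gamma_n(P)>\epsilon$.

Let $V_n$ and $V_n(l)$ be the sums over populations of, respectively,

$$\sqrt m\|\hat P-P^0\|_{\mathcal G\cup\mathcal G^2}+8\hat{\mathcal R}(\mathcal G)+8\hat{\mathcal R}(\mathcal G^2),$$

$$\sqrt m\|\hat P-P^0\|_{\mathcal G_0(2^{1-l})}+8\hat{\mathcal R}(\mathcal G_0(2^{1-l})).$$

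The empirical process of a bounded Donsker class is bounded and asymptotically equicontinuous in mean [VW, Lemma 2.3.11 and Corollary 2.3.12]. Desymmetrization bounds $\mathcal R_{P^0}(\mathcal G_0(\eta))$ by $2E\sqrt m\|\hat P-P^0\|_{\mathcal G_0(\eta)}+\eta$, and contraction handles $\mathcal G^2$. Under $P^0$, therefore,

$$\sup_nEV_n<\infty,\qquad \lim_l\limsup_nEV_n(l)=0.\tag{A.1}$$

Suppose that $Q_n(P)\le M_0$. The first term of (3.1) and the term $l=0$ give, in every population,

$$\Omega_n(P)\le V_n+M_0.\tag{A.2}$$

In particular, $|Pg^2-P^0g^2|\le(V_n+M_0)/\sqrt m$ for all $g\in\mathcal G$. When this bound is at most $4^{-l-1}$,

$$\mathcal G_0(2^{-l-1})\subset\mathcal G_P(2^{-l})\subset\mathcal G_0(2^{1-l}).$$

If also $4^l\le m$, the $l$th term of (3.1) and the triangle inequality give

$$\Omega_n(P,l)\le V_n(l)+2^{-l/2}M_0.\tag{A.3}$$

By (A.1), choose $M$ and $l_1<l_2<\cdots$ such that

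$$\limsup_n\Pr(V_n>M)\le\epsilon,\qquad \limsup_n\Pr\{V_n(l_i)>1/i\}\le\epsilon2^{-i}.$$

Let $\mathcal B_{n,I}$ be the deterministic set of $P$ that satisfy, in every population,

$$\Omega_n(P)\le M+M_0,\qquad \Omega_n(P,l_i)\le1/i+2^{-l_i/2}M_0\quad(i\le I).$$

By (A.2) and (A.3), for each fixed $I$,

$$\limsup_n\Pr\big[\{P:Q_n(P)\le M_0\}\not\subset\mathcal B_{n,I}\big]\le2\epsilon.\tag{A.4}$$

We claim that, for some $I$, $\gamma_n\le\epsilon$ on $\mathcal B_{n,I}$ for all large $n$. Otherwise, there are indices $n(1)<n(2)<\cdots$ and tuples $P^{n(I)}\in\mathcal B_{n(I),I}$ with $\gamma_{n(I)}(P^{n(I)})>\epsilon$. Set $P^n=P^0$ at the remaining indices. By Lemma A.2 and (A.1), this sequence is tame, contrary to the hypothesis.

The claim and (A.4) give $\limsup_n\Pr(\hat\gamma_n>2\epsilon)\le2\epsilon$. Since $\epsilon$ is arbitrary, the proof is complete. ∎

### A.2. Supplementary results for Section 3.2

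*Proof of Theorem 3.2.* If $\Psi(\mathbb T_n)>\hat q_n(\alpha-\hat\gamma_n)$, then $p_n(P)\le\alpha-\hat\gamma_n$. Part (i) follows from Theorem 3.1(i).

For (ii), let $P^n$ be tame. It suffices to work along a subsequence on which $\sqrt n(P^n-P^0)\to h\in\mathbb U$.

First note a consequence of (A2). Suppose that $\sqrt n(P_r^n-P^0)\to h(r)$ uniformly in $r$, for tuples $P_r^n$ and a continuous $\mathbb U$-valued function $h(\cdot)$. Then

$$\sqrt n\{\theta(P_r^n)-\theta(P^0)\}\to\dot\theta(h(r))$$

uniformly in $r$, as is seen by applying (A2) along convergent sequences $r_n$. The extended continuous mapping theorem [VW, Theorem 1.11.1] transfers this to weak limits.

By (T2), $\sqrt n(\hat P_r-P^0)$ converges weakly to $h+\mathbb K(r)$, where $\mathbb K(r)$ has components $K_j(r_j,\cdot)/(r_j\sqrt{\lambda_j})$. Linearity of $\dot\theta$ gives

$$\mathbb T_n\rightsquigarrow\dot\theta(h+\mathbb K)-\dot\theta(h)=\mathbb T.$$

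For the half-samples we use two independent sign sequences $\varepsilon$ and $\varepsilon'$, a device due to Hoeffding (1952). In each population, they divide the data into four independent i.i.d. sequences. Uniformly in $r$, each sequence contains $rm/4+o_P(m)$ of the first $\lceil rm\rceil$ observations.

By (T2), the four centered partial sum processes, divided by $\sqrt m$, converge to one half of independent Kiefer processes $K^{++},K^{+-},K^{-+},K^{--}$. Hence $\sqrt m(\tilde P_r^\varepsilon-\tilde P_r)$ and $\sqrt m(\tilde P_r^{\varepsilon'}-\tilde P_r)$ converge, jointly with $\sqrt m(\tilde P_r-P^n)$, to

$$\frac{K^{++}+K^{+-}-K^{-+}-K^{--}}{2r},\qquad \frac{K^{++}-K^{+-}+K^{-+}-K^{--}}{2r}.$$

These are independent copies of $K(r,\cdot)/r$. Applying (A2) as above shows that $(\mathbb T_n^\varepsilon,\mathbb T_n^{\varepsilon'})$ converges to a pair of independent copies of $\mathbb T$.

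Let $H$ be the distribution function of $\Psi(\mathbb T)$, and let $\hat H_n$ be that of $\Psi(\mathbb T_n^\varepsilon)$ given the data. The joint convergence gives $E\hat H_n(x)\to H(x)$ and $E\hat H_n(x)^2\to H(x)^2$. Since $H$ is continuous,

$$\sup_x|\hat H_n(x)-H(x)|\to0\quad\text{in }P^n\text{-probability}.\tag{A.5}$$

Thus $p_n(P^n)=1-H(\Psi(\mathbb T_n))+o_P(1)$ is asymptotically uniform, and $\gamma_n(P^n)\to0$. Theorem 3.1(ii) gives $\hat\gamma_n\to0$ under $P^0$. Finally, (A.5) for the constant sequence gives $\hat q_n(\alpha-\hat\gamma_n)\to q_\alpha$. ∎

### A.3. Supplementary results for Section 4

*Proof of Theorem 4.1.* Define $A_r$ and $B_r$ as in Step 3, using the uniform variables $S_{\bar D}(X_{\bar D,i})$ and $S_D(X_{D,i})$. Almost surely, every threshold with true false positive and true positive fractions $(t',v')$ produces the point

$$\big(t'+A_r(t')/\sqrt n,\ v'+B_r(v')/\sqrt n\big)\in\Gamma_r,\tag{A.6}$$

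and all points of $\Gamma_r$ arise in this way. For each $t\in(0,1)$, one such pair $(t',v')$ is $(t,R(t))$.

(i) Let $\mathcal E$ be the event that both first-stage uniform empirical distribution functions are within $d$ of the identity. By Massart (1990), $\Pr(\mathcal E)\ge1-\delta$. On $\mathcal E$, (A.6) gives $R(t)\in I(t)$ for all $t$. Hence, for $t\in[a,b]$,

$$s_R(t):=\frac{R(t+h)-R(t-h)}{2h}\in\mathcal S(t).$$

Evaluate the envelopes at this slope and at the point (A.6) that belongs to $(t,R(t))$. On $\mathcal E$, this gives

$$\sqrt n\max\{R_r^-(t)-R(t),\ R(t)-R_r^+(t)\}\le|B_r(R(t))-s_R(t)A_r(t)|+\epsilon A_r(t)^2.$$

Let $T$ be the supremum of the right side divided by $w(r,t)$, and let $q$ be its $(1-\alpha+\delta)$-quantile. The number $q$ is not random. On $\mathcal E$, the variable (4.1) dominates an independent copy of $T$, so $\hat q\ge q$. The band can therefore fail only on $\mathcal E^c\cup\{T>q\}$, which has probability at most $\alpha$.

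(ii) Now $\Pr(\mathcal E)\to1$ and $d=O(\sqrt{\log n/n})$. Since $R$ is Lipschitz near $[a,b]$, on $\mathcal E$ the intervals $I(t)$ have length $O(d)$ there. If $\nu$ is the Hölder order of $R'$, it follows that

$$\zeta:=\sup\{|s-R'(t')|:\ t\in[a,b],\ s\in\mathcal S(t),\ |t'-t|\le h\}=O(h^\nu+d/h).$$

In particular, $\zeta^2/\epsilon\to0$. The processes $A_r$ and $B_r$ are uniformly $O_P(1)$ and asymptotically equicontinuous.

At the point (A.6), put $z=\sqrt n(t'-t)$. The expression minimized in $R_r^-(t)$, less $R(t)$ and multiplied by $\sqrt n$, equals

$$\big\{\sqrt n(v'-R(t))-sz\big\}+B_r(v')-sA_r(t')+\epsilon\{z+A_r(t')\}^2.\tag{A.7}$$

The last term is at least $\epsilon z^2/2-\epsilon A_r(t')^2$. Write $G_r(t)=B_r(R(t))-R'(t)A_r(t)$.

If $|t'-t|\le h$, then $v'=R(t')$ and the first term of (A.7) is at least $-\zeta|z|$. Thus (A.7) is at least

$$G_r(t)-\zeta^2/(2\epsilon)-o_P(1).$$

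If $|t'-t|>h$, then $|v'-R(t)|\le C|t'-t|$ for a constant $C$. In this case, (A.7) is at least

$$|z|(\epsilon h\sqrt n/2-C')-O_P(1),$$

which tends to infinity uniformly.

The choice $(t',v')=(t,R(t))$ gives a matching upper bound. Therefore

$$\sqrt n\{R_r^-(t)-R(t)\}=G_r(t)+o_P(1)$$

uniformly, and the same argument applies to $R_r^+$. The value $\widehat R_r(t)$ is the ordinate of a point of $\Gamma_r$ with abscissa $t+O(1/n)$. It lies between the envelopes up to $O(1/n)$, so $R_r^\pm-\widehat R_r=o_P(n^{-1/2})$.

Finally, $I(t)$ and $\mathcal S(t)$ shrink uniformly to $R(t)$ and $R'(t)$, and $\epsilon\to0$. The conditional law of (4.1) therefore converges in probability to that of $\sup|\mathbb T|/w$. The limiting distribution function is continuous and strictly increasing on $(0,\infty)$. Hence $\hat q\to q_\alpha$. ∎

### A.4. Supplementary results for Section 5

*Proof of Theorem 5.2.* For centered $u\in L_2(P_j^0)$, put $h_u(f)=P_j^0(fu)$. Then $h_u\in\mathbb U_j$ and $\|h_u\|_{\mathcal F}\le P_j^0|u|$. Hence

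$$\dot\theta_j(h_u)=P_j^0(g_ju)$$

for a bounded centered function $g_j$. Expanding $K_j(1,\cdot)$ in an orthonormal basis of the centered functions in $L_2(P_j^0)$ shows that $\sigma_j^2=P_j^0g_j^2$.

(i) Take $u_j=\Delta\sqrt{c_j}\,g_j/(\kappa\sigma_j)$. By (A2), this is a local alternative of size $\Delta$. In either direction, the Kullback–Leibler divergence between $P_j^0$ and $P_j^N$ is

$$(1+o(1))\frac{c_j\Delta^2}{2N\kappa^2}.$$

For an adaptive design with finite expected cost, the expected log likelihood ratio is the sum of these divergences weighted by the expected sample sizes. It is at least the divergence between the laws of the final decision [Kaufmann, Cappé and Garivier (2016), Lemma 1]. This gives both bounds.

(ii) Wald's test of drift $0$ against drift $\Delta$ for Brownian motion, with errors $\alpha$ and $\beta$, has expected durations $C_0/\kappa^2$ and $C_1/\kappa^2$. Reduce both errors slightly. Then monitor the test on a fine grid $\tau,2\tau,\ldots,L\tau$, and accept at time $L\tau$ if it has not stopped.

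Exit times and decisions converge almost surely as the grid is refined and the horizon grows, and the exit times have uniformly exponential tails. We thus obtain a finite-stage test with errors at most $\alpha$ and $\beta$, whose expected durations are within a factor $1+\eta$ of Wald's.

Draw a pilot sample of $\lceil\sqrt N\rceil$ subjects from each population. Compute the estimates $\hat\sigma_j$ of Section 3.2, truncate them to $[1/N,\bar\sigma]$, and put $\hat\kappa=\sum_j\hat\sigma_j\sqrt{c_j}$. These estimates are consistent under $P^0$ by the proof of (A.5), and under local alternatives by contiguity.

At each later stage, take $\lceil N\tau\hat\kappa\hat\sigma_j/\sqrt{c_j}\rceil$ new subjects from population $j$, and use $w_k=\sqrt\tau$. Apply the finite-stage test to $S_k$. If $S_k$ exits through the upper boundary, then so does any larger path. Corollary 5.1 therefore gives exactness.

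The stage sizes $n_j$ satisfy $N\sum_j\sigma_j^2/n_j\to1/\tau$, and the cost of a stage, divided by $N$, tends to $\tau\kappa^2$. Given the pilot, the stages are independent. By Corollary 3.3, the delta method and VW, Theorem 3.10.12, the $Z_k$ converge jointly to independent normal variables with variance $1$. Their mean is $0$ under $P^0$ and $\Delta\sqrt\tau$ under a local alternative of size $\Delta$.

The decision and the number of stages therefore converge in law to those of the Brownian test. The total cost divided by $N$ is bounded, so its expectation converges as well. ∎
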